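\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\tikzset{v/.style={draw,circle,inner sep=1.3pt,font=\scriptsize}}

\title{A Short Route to the Geodesic Geometry of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{metrizable} if every consistent choice of paths between its vertices consists of shortest paths for some positive edge weights. Cizma and Linial proved that large $2$-connected metrizable graphs are planar and not $3$-connected, that outerplanar graphs are metrizable, and that metrizability is characterized by finitely many forbidden topological minors. We give a short, self-contained proof of these results, with the original constants and with their versions for unique shortest paths.
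\end{abstract}

\section{Introduction}

Every part of a geodesic is a geodesic. Cizma and Linial \cite{CL} asked in which graphs this is the only constraint on a system of geodesics. Choose one path between every two vertices, so that subpaths of chosen paths are chosen. The graph is \emph{metrizable} if, for every such choice, some positive edge weights make all the chosen paths shortest. It is \emph{strictly metrizable} if they can always be made the unique shortest paths.

The four principal results of \cite{CL} can be stated together as follows, and we prove all of them.

\begin{theorem}[Cizma and Linial]\label{thm:main}\leavevmode
\begin{itemize}
\item A $2$-connected metrizable graph with at least $8$ vertices is planar and is not $3$-connected (Theorems \ref{thm:planar} and \ref{thm:3conn}).
\item All outerplanar graphs are strictly metrizable (Corollary \ref{cor:outer}).
\item The metrizable graphs and the strictly metrizable graphs are both closed under topological minors, and each class is characterized by finitely many forbidden ones (Proposition \ref{prop:closed} and Theorem \ref{thm:finite}).
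\item Both classes can be recognized in polynomial time (Corollary \ref{cor:poly}).
\end{itemize}
\end{theorem}

The original proof has three laborious parts, and each is replaced here.

First, it rests on eleven non-metrizable graphs, each with its own path system and certificate. We use one lifting argument, applied to five small symmetric graphs. It shows at once that \emph{every} proper subdivision of any of the five is non-metrizable.

Second, it finds these graphs by long case analyses, which run through subdivisions of $K_5$ and of the $5$-wheel, the small minimally $3$-connected planar graphs, and several kinds of $2$-cuts. We use three short extremal arguments. They also lower from $12$ to $8$ the bound of \cite{CL} on the number of vertices of degree at least $3$ in a minimal forbidden graph.

Third, it shows that joining the ends of a suspended path preserves metrizability. This takes a classification of the path systems in cycles and three successive weight functions. We write the weights down in one formula, and cycles come out as a special case.

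Later papers prove sharper structural results, but they quote parts of Theorem \ref{thm:main} along the way. Chudnovsky, Cizma and Linial \cite{CCL1} describe the metrizable graphs on at least $11$ vertices, using sixteen certificates and Lov\'asz's theorem on graphs with no two disjoint cycles. In \cite{CCL2} they show that strict metrizability is minor-closed. Wang \cite{Wa} settles theta graphs, and Liu, Zhang and Li \cite{LZL} obtain an explicit recognition algorithm.

We assume no result of these papers, but we share ideas with them. Halos, and the use of a longest path to find one, come from \cite{CCL2}. What we add in Lemma \ref{lem:halo} is that one halo can catch all the vertices of degree at least $3$. Steps 1 and 3 in the proof of Theorem \ref{thm:suspended} agree in substance with the chain-restoration lemma \cite[Lemma 4.3]{LZL}, and similar threshold constructions appear in \cite{Wa}. That lemma allows ties and starts from a weighting of a smaller graph. Our Step 2 supplies such a weighting, and we treat the strict case too. The balanced lists of Section \ref{sec:examples} are obstructions to unique shortest paths of the kind studied by Bodwin \cite{Bo}. The final appeal to well-quasi-ordering, and the algorithm it yields, follow \cite{CL}.

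Beyond elementary facts on plane graphs, we quote only the theorems of Menger, Kuratowski and Higman and, for the algorithm, a theorem of Robertson and Seymour.

\subsubsection*{What has to be checked by hand}
The only data in the proof are the $26$ pairs of short paths in Table \ref{tab}. Its rows for $K_{2,4}$ and the prism appear in \cite{CL}. The other three rows come from contracting an edge in certificates which were found there by computer.

\section{Definitions}

Graphs are finite and simple unless we say otherwise. The \emph{length} of a path is its number of edges, and $P[u,v]$ is the subpath of $P$ between $u$ and $v$.

\begin{definition}
A \emph{path system} $\cP$ in $G$ consists of one $uv$ path $P_{u,v}=P_{v,u}$ for every two vertices in the same component, such that every subpath of a member is a member. Its members are called \emph{chosen}. A function $w:E(G)\to(0,\infty)$ \emph{induces} $\cP$ if every $P_{u,v}$ is a \emph{geodesic}, that is, a $uv$ path of least total weight. It \emph{strictly induces} $\cP$ if every $P_{u,v}$ is the only $uv$ geodesic. The graph is \emph{(strictly) metrizable} if each of its path systems is (strictly) induced by some $w$.
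\end{definition}

\begin{remark}\label{rem:blocks}
A graph is (strictly) metrizable if and only if its blocks are. Indeed, all $uv$ paths cross the same blocks, and enter and leave them at the same vertices. So a path system in $G$ amounts to an arbitrary path system in each block, and $w$ (strictly) induces it exactly when it does so in each block.
\end{remark}

A vertex is \emph{essential} if it has degree at least $3$, and a path is \emph{suspended} if none of its inner vertices is essential. Following \cite{CCL1}, an edge is \emph{compliant} if its ends are also joined by a suspended path of length at least $2$. A subdivision is \emph{proper} if it has at least one new vertex. We call $H$ a \emph{topological minor} of $G$ if $G$ contains a subdivision of $H$.

We use Menger's theorem in two forms. In a $k$-connected graph, any two sets of at least $k$ vertices are joined by $k$ disjoint paths. Also, any vertex $z$ outside a set $S$ of at least $k$ vertices has a \emph{$k$-fan} to $S$. This means $k$ paths from $z$ which share only $z$ and meet $S$ only at their last vertices.

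An \emph{ear} of a subgraph $H$ is a path of length at least $2$ with its ends in $H$ and its inner vertices outside $H$. In a $2$-connected graph, if $H$ has at least two vertices, then every vertex outside $H$ lies on an ear. If the ends of an ear are adjacent in $H$, then using the ear in place of that edge gives a proper subdivision of $H$.

\section{Five Examples}\label{sec:examples}

\begin{definition}
A \emph{balanced list} in a graph is a nonempty list of pairs $(P_i,Q_i)$ such that
\begin{itemize}
\item $P_i$ and $Q_i$ are distinct, openly disjoint paths with the same ends;
\item every edge lies on as many of the $P_i$ as of the $Q_i$;
\item some path system contains all the $P_i$.
\end{itemize}
\end{definition}

Our five \emph{basic graphs} are $K_{2,4}$, $K_{3,3}$, and the graphs $Y$ (the prism), $T$ and $B$ of Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
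\foreach \i in {1,2,3} \node[v] (\i) at ({210-120*\i}:.5) {\i};
\foreach \i in {4,5,6} \node[v] (\i) at ({210-120*\i}:1.4) {\i};
\draw (1)--(2)--(3)--(1) (4)--(5)--(6)--(4) (1)--(4) (2)--(5) (3)--(6);
\node at (0,-1.3) {$Y$};
\end{tikzpicture}\qquad
\begin{tikzpicture}
\foreach \i in {1,...,6} \node[v] (\i) at ({150-60*\i}:1) {\i};
\node[v] (0) at (0,0) {0};
\draw (1)--(2)--(3)--(4)--(5)--(6)--(1) (0)--(1) (0)--(3) (0)--(5);
\node at (0,-1.6) {$T$};
\end{tikzpicture}\qquad
\begin{tikzpicture}
\foreach \i/\x/\y in {1/0/1,2/-.5/0,3/0/-1,4/.5/0,5/1.8/1,6/1.3/0,7/1.8/-1,8/2.3/0}
  \node[v] (\i) at (\x,\y) {\i};
\draw (1)--(2)--(3)--(4)--(1) (5)--(6)--(7)--(8)--(5) (1)--(5) (3)--(7);
\node at (.9,-1.6) {$B$};
\end{tikzpicture}\qquad
\begin{tikzpicture}
\foreach \i/\x/\y in {6/.9/1,1/-.5/0,3/.5/0,5/0/-1,2/1.3/0,4/2.3/0,7/1.8/-1}
  \node[v] (\i) at (\x,\y) {\i};
\draw (6)--(1)--(5)--(3)--(6) (6)--(2)--(7)--(4)--(6) (5)--(7);
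\node at (.9,-1.6) {$X$};
\end{tikzpicture}
\caption{Three of the basic graphs, and the graph $X$.}\label{fig}
\end{figure}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
Graph & Description & Pairs $P_i/Q_i$\\ \hline
$K_{2,4}$ & sides $\{1,2,3,4\}$, $\{5,6\}$ & 152/162, 354/364, 163/153, 264/254\\[3pt]
$K_{3,3}$ & sides $\{1,2,3\}$, $\{4,5,6\}$ & 142/162, 263/243, 516/536, 534/514\\[3pt]
$Y$ & cycles 123, 456; edges 14, 25, 36 & 145/125, 256/236, 364/314,\\
 & & 412/452, 523/563, 631/641\\[3pt]
$T$ & cycle 123456; edges 01, 03, 05 & 012/032, 034/054, 056/016,\\
 & & 1654/1234, 3216/3456, 5432/5612\\[3pt]
$B$ & cycles 1234, 5678; edges 15, 37 & 214/234, 658/678, 2376/2156,\\
 & & 4378/4158, 3415/3765, 1567/1437
\end{tabular}
\caption{A balanced list in each basic graph.}\label{tab}
\end{table}

\begin{lemma}\label{lem:lists}
The five lists in Table \ref{tab} are balanced. Up to an automorphism, every edge of a basic graph is an end edge of some $Q_i$.
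\end{lemma}

\begin{proof}
The first two conditions are read off the table. For the third, choose all the edges, all the $P_i$, and the following paths:
\begin{itemize}
\item in $K_{2,4}$, $K_{3,3}$ and $Y$, any path of length $2$ for each remaining pair of vertices;
\item in $T$, the six paths of length $2$ in the hexagon;
\item in $B$, the paths $143$, $567$, $2378$, $4376$, and the eight paths of length $2$ that use $15$ or $37$.
\end{itemize}
Every pair of vertices now has exactly one path. No path has length above $3$, and each one of length $3$ has both its subpaths of length $2$ chosen. So these are path systems.

The graphs $K_{2,4}$ and $K_{3,3}$ are edge-transitive. Each of $Y$, $T$, $B$ has two orbits of edges, represented by the two end edges of $125$, $032$, $3765$ respectively.
\end{proof}

\section{Lifting Path Systems}

Let $e$ be an edge of $G$ that lies in no triangle. Then $G/e$ is simple, and its edges are those of $G$ other than $e$. Let $u,v\in V(G)$, and let $R$ be a path in $G/e$ between their images. The preimage of $R$ is a tree in $G$, which contains $e$ if $R$ visits the contracted vertex. The $uv$ path in this tree is the \emph{lift} of $R$ with ends $u,v$. It consists of the edges of $R$ and possibly $e$. A subpath of a lift of $R$ is a lift of a subpath of $R$. Therefore:

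\begin{observation}\label{obs:lift}
The lifts of the members of a path system in $G/e$ form a path system in $G$.
\end{observation}

We use this twice. The first application is the closure argument of \cite{CL}.

\begin{proposition}\label{prop:closed}
If $G$ is (strictly) metrizable, then so are its topological minors.
\end{proposition}

\begin{proof}
Remark \ref{rem:blocks} covers the deletion of a bridge or an isolated vertex. If $e$ is not a bridge, then a path system in $G-e$ is also one in $G$, and we restrict the weights that (strictly) induce it there.

It remains to suppress a vertex $z$ of degree $2$ whose neighbors $a,b$ are not adjacent. The resulting graph is $G/az$. Lift a given path system from it to $G$, and let $w$ (strictly) induce the lifted system. Give the new edge $ab$ the weight $w(az)+w(zb)$. Paths in the smaller graph correspond to paths in $G$ that do not end at $z$, and this correspondence preserves weights and chosen paths.
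\end{proof}

\begin{proposition}\label{prop:obstructions}
No proper subdivision of a basic graph is metrizable, and neither is $X$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:closed} it suffices to treat a graph $G$ obtained from a basic graph $H$ by subdividing one edge $ab$ with one vertex $z$. By Lemma \ref{lem:lists} we may assume that $H$ has a balanced list in which $Q_1$ begins with $a,b$. View $H$ as $G/az$, and lift to $G$ a path system that contains the $P_i$.

Insert $z$ into every path of the list that uses $ab$. The list is still balanced, and its paths $P_i$ are chosen in $G$. Now move the common end of $P_1$ and $Q_1$ from $a$ to $z$. The path $Q_1$ loses the edge $az$. The path $P_1$, which avoided $z$, gains this edge and is still a lift of a chosen path. If $w$ induced the lifted system, we would have
\[
0\ \ge\ \sum_i\bigl(w(P_i)-w(Q_i)\bigr)\ =\ 2w(az)\ >\ 0 .
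\]

Contracting the edge $57$ of $X$ gives $K_{2,4}$, whose list lifts to $1572/162$, $3574/364$, $163/153$, $264/274$. The same sum now equals $2w(57)$, which is again impossible.
\end{proof}

Let $\cZ$ consist of $X$ and the graphs obtained from a basic graph by subdividing one edge once. These are nine graphs, each with at most six essential vertices. All of them were known to be non-metrizable \cite{CL,CCL1}.

Call a graph \emph{clean} if it has no topological minor in $\cZ$. In other words, it contains no subdivision of $X$ and no proper subdivision of a basic graph. By the last two propositions, \emph{every metrizable graph is clean}. We state our structural results for clean graphs, because they must also apply to minimal non-metrizable ones.

\section{Clean Graphs are Rare}

The exclusion of proper subdivisions of $K_{2,4}$ can be restated as follows.
\begin{quote}
$(\star)$ If two vertices of a clean graph are joined by four openly disjoint paths of length at least $2$, then all four have length exactly $2$.
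\end{quote}

\begin{theorem}\label{thm:planar}
A $2$-connected clean graph $G$ with at least $8$ vertices is planar.
\end{theorem}

\begin{proof}
Otherwise, by Kuratowski's theorem, $G$ contains a subdivision $H$ of $K_{3,3}$ or of $K_5$.

\emph{The case of $K_{3,3}$.} Since $G$ is clean, $H$ is $K_{3,3}$ itself, say with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. For the same reason, every ear of $H$ has both ends on one side, and then it has length $2$ by $(\star)$. Take two vertices $z,z'$ outside $H$. Up to symmetry, $z$ is adjacent to $a_1$ and $a_2$, and one of the following holds.
\begin{itemize}
\item $z'$ is adjacent to $a_1,a_2$. Then $a_1za_2$, $a_1z'a_2$, $a_1b_1a_2$ and $a_1b_2a_3b_3a_2$ violate $(\star)$.
\item $z'$ is adjacent to $a_2,a_3$. Then $a_1za_2z'a_3$ and the three paths $a_1b_ia_3$ violate $(\star)$.
\item $z'$ is adjacent to $b_1,b_2$. Then the cycles $a_1za_2b_3$ and $b_1z'b_2a_3$, with the edges $a_1b_1$, $a_2b_2$, $b_3a_3$, form a proper subdivision of $Y$.
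\end{itemize}

\emph{The case of $K_5$.} Choose $H$ with as many vertices as possible, and let $v_1,\dots,v_5$ be the vertices of $K_5$. If $v_1v_2$ is subdivided, apply $(\star)$ to it and to the routes through $v_3$, $v_4$ and $v_5$. We see that it is subdivided only once, and that no edge adjacent to it is subdivided. So $H$ has at most $7$ vertices, and it has an ear $R$. By the choice of $H$, the ends of $R$ are not adjacent in $H$.

If these ends are $v_1$ and $v_2$, then $v_1v_2$ is subdivided. Together with $R$ and the routes $v_1v_3v_2$ and $v_1v_4v_5v_2$, it violates $(\star)$. Otherwise we may assume that one end $s$ subdivides $v_1v_2$, and that the other is either $v_3$ or a vertex $t$ subdividing $v_3v_4$. Then $H\cup R$ contains a proper subdivision of $K_{3,3}$. Its sides are $\{s,v_4,v_5\}$ and $\{v_1,v_2,v_3\}$ in the first case, and $\{s,v_3,v_4\}$ and $\{v_1,v_2,t\}$ in the second.
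\end{proof}

\begin{theorem}\label{thm:3conn}
A $3$-connected clean graph has at most $7$ vertices.
\end{theorem}

\begin{proof}
Suppose that $G$ is $3$-connected and clean, with $n\ge8$ vertices. By Theorem \ref{thm:planar} we may draw it in the plane.

We claim that $G$ has no two disjoint cycles. Two such cycles and three disjoint paths between them would form a subdivision of $Y$, which must be $Y$ itself. Take a $3$-fan to $Y$ from another vertex. Two of its ends lie in the same triangle, and this gives a proper subdivision of $Y$.

Next we show that $G$ contains a spanning wheel. (Dirac's theorem \cite{Di} on graphs with no two disjoint cycles would also give this.) If $G$ is cubic, then any two faces share a vertex, and hence an edge. By Euler's formula there are $n/2+2\ge6$ faces, so the planar dual contains $K_6$, which is absurd.

So some vertex $v$ has degree at least $4$. Since $G-v$ is $2$-connected, the face of $G-v$ that contains $v$ is bounded by a cycle $C$, which passes through all the neighbors of $v$. Let $R$ be a chord or an ear of $C$ in $G-v$, with ends $s$ and $t$. Neither of the two open arcs of $C$ between $s$ and $t$ contains two neighbors of $v$. Otherwise we would get a cycle through $v$ disjoint from the cycle formed by $R$ and the other arc. Hence $v$ has exactly four neighbors, and $s,t$ are two of them, opposite in their cyclic order on $C$.

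A vertex of $G-v$ outside $C$ would have a $3$-fan to $C$. The fan avoids $v$, all of whose neighbors lie on $C$. So its three ends would be pairwise opposite, which is impossible. Thus $C$ spans $G-v$. Each vertex of $C$ has a third edge, which goes to $v$ or is a chord, and in both cases the vertex is adjacent to $v$. So $G$ contains a wheel whose rim has length at least $7$. The rim and three suitable spokes form a proper subdivision of $T$.
\end{proof}

\section{Producing Metrizable Graphs}

\begin{theorem}\label{thm:suspended}
Let $Q$ be a suspended path in $G$ whose ends $x,y$ are distinct and not adjacent. If $G$ is (strictly) metrizable, then so is $G+xy$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Let $\cP$ be a path system in $G+xy$. If the edge $xy$ is not chosen, then no chosen path uses it. In that case we take weights that (strictly) induce $\cP$ in $G$, and give $xy$ a weight greater than their sum. So assume that $P_{x,y}=xy$.

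Write $Q=q_0q_1\cdots q_k$ with $q_0=x$ and $q_k=y$. Let $C$ be the cycle $Q+xy$, and let $H$ be $G+xy$ without the inner vertices of $Q$. No chosen path contains an $xy$ path other than the edge. Hence a chosen path with both ends in $C$ stays in $C$, and one with both ends in $H$ stays in $H$.

\medskip\noindent\emph{Step 1: the chosen paths in $C$.}
Call a pair $(i,j)$ with $i<j$ \emph{far} if $P_{q_i,q_j}$ is the arc $q_i\cdots q_0q_k\cdots q_j$. For instance, $(0,k)$ is far. Passing to subpaths shows that if $(i,j)$ is far, then so is $(i',j')$ for all $i'\le i$ and $j'\ge j$, whereas no pair $(i',i)$ is far. So the first entries of far pairs form an interval $[0,\alpha]$, and the second entries form an interval $[\beta,k]$, with $\alpha<\beta$. Moreover, there is a nondecreasing integer function $f\ge0$ on $[\beta,k]$, with $f(k)=\alpha$, such that
\[
(i,j)\text{ is far}\iff j\ge\beta\ \text{ and }\ i\le f(j).
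\]
Let $U=\{q_i:\alpha<i<\beta\}$, which may be empty. For $u\in U$, neither $P_{u,x}$ nor $P_{u,y}$ uses $xy$. Therefore
\begin{equation}\label{eq:U}
\text{no chosen path contains both the edge $xy$ and a vertex of $U$.}
\end{equation}

\noindent\emph{Step 2: a path system in a topological minor of $G$.}
Let $G'$ be obtained from $G$ by suppressing the inner vertices of $Q$ outside $U$, and let $Q'$ be what remains of $Q$. Given a path $R$ in $G+xy$ with ends in $V(G')=V(H)\cup U$, we form a walk $R'$ in $G'$ by replacing the edge $xy$ with $Q'$ and omitting the suppressed vertices. By \eqref{eq:U}, the walks $P'_{u,v}$ are paths. We claim that they form a path system in $G'$.

Let $P$ be one of these $P_{u,v}$, and let $a,b$ lie on $P'$. We must show that $P'[a,b]=P'_{a,b}$. This is clear if $a,b$ both lie on $P$. Otherwise $P$ uses $xy$, and we may assume that $a\in U$. If $b\in U$ too, then both paths are $Q'[a,b]$. If $b\in V(H)$, say $P$ visits $b,x,y$ in this order, possibly with $b=x$. Then $P_{y,b}$ uses $xy$, so by \eqref{eq:U} the path $P_{a,b}$ avoids $y$. Thus $P_{a,b}=Q[a,x]P_{x,b}$, as required.

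By Proposition \ref{prop:closed}, some $w'$ (strictly) induces this system. Put $K=w'(Q')$.

\medskip\noindent\emph{Step 3: the weights.}
Let $M=\alpha+\frac{k}{k+1}$, and define
\[
t_i=\begin{cases}
i & \text{if } i\le\alpha,\\[2pt]
M+w'(Q'[x,q_i]) & \text{if } \alpha<i<\beta,\\[2pt]
M+K+f(i)+\frac{i}{k+1} & \text{if } i\ge\beta .
\end{cases}
\]
The three groups lie in $[0,M)$, $(M,M+K)$ and $(M+K,2M+K]$. The sequence increases strictly from $t_0=0$ to $t_k=2M+K$. Set $w(q_{i-1}q_i)=t_i-t_{i-1}$ and $w(xy)=K$, and let $w=w'$ on the other edges.

Half the weight of $C$ is $M+K$. If $i\le\alpha$ and $j\ge\beta$, then
\[
t_j-t_i-(M+K)=f(j)-i+\tfrac{j}{k+1},
\]
which is positive when $(i,j)$ is far and negative otherwise. Any other pair $i<j$ is not far and has $t_j-t_i<M+K$. Hence
\begin{equation}\label{eq:C}
\text{between any two vertices of $C$, the chosen arc is strictly lighter than the other arc.}
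\end{equation}
Also, for $u\in U$,
\begin{equation}\label{eq:M}
w(Q[u,x])=w'(Q'[u,x])+M,\qquad w(Q[u,y])=w'(Q'[u,y])+M .
\end{equation}

\noindent\emph{Step 4: $w$ (strictly) induces $\cP$.}
Every pair $u,v$ falls under one of three cases.
\begin{enumerate}
\item $u\in V(H)\cup U$ and $v\in V(H)$. Since $w(Q)>w(xy)$, we need only consider $uv$ paths $R$ that do not contain $Q$. On these the map $R\mapsto R'$ is injective. The difference $w(R)-w'(R')$ does not depend on $R$: it is $0$ if $u\in V(H)$, and $M$ if $u\in U$, by \eqref{eq:M}. As $P'_{u,v}$ is a (unique) lightest $uv$ walk in $G'$, the path $P_{u,v}$ is a (unique) geodesic.

\item $u,v\in V(C)$. A $uv$ path that leaves $C$ does so along an $xy$ path in $H$. By case 1, replacing this part with the edge $xy$ does not increase the weight, and in the strict case it decreases it. Now apply \eqref{eq:C}.

\item $u$ is an inner vertex of $Q$ outside $U$, and $v\in V(H)$. Say $u=q_i$ with $i\le\alpha$; the case $i\ge\beta$ is alike. The pair $(i,k)$ is far, so $Q[u,y]$ is not chosen, and by \eqref{eq:C} it is not a geodesic. Hence $P_{u,v}$ and all $uv$ geodesics begin with $Q[u,x]$ and continue in $H$. By case 1, $P_{x,v}$ is a (unique) lightest continuation, and it is the one that $P_{u,v}$ takes.\qedhere
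\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:outer}
Outerplanar graphs are strictly metrizable.
\end{corollary}

\begin{proof}
We use induction on the number of edges. A single edge is strictly metrizable, so by Remark \ref{rem:blocks} we may assume that the graph is $2$-connected. It is then a cycle with non-crossing chords. If there are no chords, every edge is compliant. Otherwise a chord that cuts off a shortest arc is compliant. Delete a compliant edge, and apply the induction hypothesis and Theorem \ref{thm:suspended}.
\end{proof}

\section{The Forbidden Topological Minors}

Let $\mathcal F_M$ be the set of non-metrizable graphs whose other topological minors are all metrizable. Define $\mathcal F_{SM}$ in the same way for strict metrizability. By Proposition \ref{prop:closed}, a graph is metrizable exactly when it has no topological minor in $\mathcal F_M$, and likewise in the strict case.

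\begin{theorem}\label{thm:finite}
The sets $\mathcal F_M$ and $\mathcal F_{SM}$ are finite.
\end{theorem}

The main step is a bound on the number of essential vertices.

\begin{proposition}\label{prop:eight}
A $2$-connected clean graph with no compliant edge has at most $8$ essential vertices.
\end{proposition}

Fix two vertices $x,y$ of $G$. A \emph{side} is a subgraph $S$ that contains $x$, $y$ and at least one more vertex, such that every edge of $G$ at a vertex of $S-\{x,y\}$ belongs to $S$. A \emph{halo} \cite{CCL2} consists of a cycle, two vertices $s,t$ that are not adjacent on it, and two disjoint paths, from $x$ to $s$ and from $y$ to $t$. These \emph{tails} may be trivial, and they meet the cycle only at $s$ and $t$.

\begin{lemma}\label{lem:halo}
Let $G$ be $2$-connected with no compliant edge, and let $S$ be a side which is not an $xy$ path. Then $S$ contains a halo. If the cycle of every halo in $S$ has length $4$, then some halo in $S$ contains all the vertices of $S$ that are essential in $G$.
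\end{lemma}

\begin{proof}
A fan from a vertex of $S$ to a set containing $x$ and $y$ cannot leave $S$. In particular, $S$ contains an $xy$ path. Let $P$ be a longest one.

Suppose first that $P$ misses a vertex of $S$. Every such vertex lies on an ear of $P$ in $S$. By the choice of $P$, the ends of an ear are not adjacent on $P$, so $P$ and the ear form a halo. If all these halos have cycles of length $4$, then every ear in $S$ has length $2$, and its ends are at distance $2$ along $P$. So each vertex $z$ of $S$ outside $P$ has two neighbors on $P$. It has no third one there, since three vertices of a path cannot be pairwise at distance $2$. It has no neighbor $z'$ outside $P$, since $z'$ also has two neighbors on $P$, and $zz'$ would be the middle edge of an ear of length $3$. Thus $z$ has degree $2$, and all the essential vertices in $S$ lie on $P$. Any of these halos will do.

Now suppose that $P$ visits every vertex of $S$. The other edges of $S$ are chords of $P$, and there is at least one. The \emph{span} of a chord is the subpath of $P$ between its ends. Among the intersections of one or more spans, let $I$ be a minimal one that contains an edge. An essential inner vertex of $I$ would be the end of a chord, whose span would cut $I$ down to a shorter path that still has an edge. So $I$ is suspended. Since no edge is compliant, $I$ is not itself a span. Hence $I=P[c,b]$ for two chords $ab$ and $cd$, where $a,c,b,d$ are distinct and lie on $P$ in this order. Remove from $P$ the edges and inner vertices of $I$, and add the two chords. The result is a halo with $s=a$ and $t=d$, and it contains every essential vertex in $S$.
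\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eight}]
Suppose that $G$ has at least $9$ essential vertices. Suppressing all the other vertices gives a loopless $2$-connected multigraph $G^*$. If $G^*$ is simple, then it is clean, so by Theorem \ref{thm:3conn} it is not $3$-connected. Thus there are two vertices $x,y$ which separate $G^*$ or are joined by two parallel edges.

In either case $G$ is the union of two edge-disjoint sides $S_1,S_2$, which meet only in $x,y$ and neither of which is an $xy$ path. Indeed, in the first case each side can be given an essential vertex other than $x,y$. In the second, $S_1$ is the cycle that corresponds to the two parallel edges, and $S_2$ contains a third essential vertex.

By Lemma \ref{lem:halo} both sides contain halos. Take any halo in $S_1$ and any halo in $S_2$. Their tails combine into two disjoint paths that link the two cycles. The union of the halos is a subdivision of $K_{2,4}$, $X$ or $B$, according as two, one or none of these paths are trivial. Since $G$ is clean, the union is $K_{2,4}$ or $B$ itself. In particular, the cycle of every halo in either side has length $4$. By Lemma \ref{lem:halo} we may therefore choose the two halos so that their union contains all the essential vertices of $G$. But this union has at most $8$ vertices.
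\end{proof}

We recall Higman's lemma \cite{Hi}. A quasi-order is a \emph{well-quasi-order} if every infinite sequence has terms $a_i\le a_j$ with $i<j$. Say that a finite multiset of positive integers is below another if it can be mapped injectively into it without decreasing any element. This is a well-quasi-order, and so is any finite product of well-quasi-orders.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $F$ belong to $\mathcal F_M$ or to $\mathcal F_{SM}$. By minimality, $F$ is $2$-connected (Remark \ref{rem:blocks}) and has no compliant edge (Theorem \ref{thm:suspended}). In particular it is not a cycle. The graphs in $\cZ$ are not metrizable, let alone strictly so. Hence, by minimality again, $F$ is clean or belongs to $\cZ$. In both cases it has at most $8$ essential vertices, by Proposition \ref{prop:eight} in the first.

Number the essential vertices of $F$. For each pair of them, record the multiset of lengths of the suspended paths that join them. These multisets determine $F$. Suppose that $\mathcal F_M$ or $\mathcal F_{SM}$ is infinite. By Higman's lemma it has two distinct members $F,F'$ with the same number of essential vertices, such that each multiset of $F$ is below the corresponding one of $F'$. Then $F'$ contains a subdivision of $F$, contrary to its minimality.
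\end{proof}

\section{The Computational Consequence}

\begin{corollary}\label{cor:poly}
Whether a graph is metrizable, and whether it is strictly metrizable, can be decided in polynomial time.
\end{corollary}

\begin{proof}
Robertson and Seymour \cite{RS} proved that, for every fixed graph $F$, one can test in polynomial time whether a given graph contains a subdivision of $F$. Run this test for the finitely many members of $\mathcal F_M$, or of $\mathcal F_{SM}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Open problems}

The proof leaves us with two questions.

\begin{open}
Each graph in $\cZ$ arises from a graph with a balanced list by splitting one vertex. Is there a direct argument that every member of $\mathcal F_M$ arises in this way?
\end{open}

\begin{open}
Higman's lemma gives no bound on the order of the forbidden graphs. Is there a proof of an explicit bound that is as short as the proof of Proposition \ref{prop:eight}?
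\end{open}

\end{document}
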